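# Threshold resummation for gluino pair production to all powers in the velocity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend threshold resummation for the inclusive gluino pair cross section beyond the leading power in the velocity $\beta$. To all orders in $\alpha_s$ and in all partonic channels, we determine the terms $\alpha_s^n\ln^{2n}\beta$ and $\alpha_s^n\ln^{2n-1}\beta$ at every even relative power of $\beta$. At every odd power we determine $\alpha_s^n\ln^{2n-2}\beta$ and $\alpha_s^n\ln^{2n-3}\beta$. The coefficients are explicit integrals with exact dependence on $\beta$. At relative order $\beta^2$ we also resum the third logarithm in the gluon fusion and quark-antiquark channels, up to one constant fixed by the next-to-leading-order cross section.

## 1 Introduction

Limits on the gluino mass $m$ at the LHC rely on the inclusive cross section

$$
\sigma_{pp\to\tilde g\tilde gX}=\sum_{i,j}\int_{4m^2/s}^1dx\,L_{ij}(x,\mu^2)\,\hat\sigma_{ij}(\hat s=xs,\mu^2),\tag{1}
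$$

where $L_{ij}$ are the parton luminosities. The Born channels are $gg$ and $q\bar q$, and the $qg$ channel opens at next-to-leading order (NLO) [1]. The higher orders contain logarithms of the velocity

$$
\beta=\sqrt{1-\rho},\qquad \rho=4m^2/\hat s,\tag{2}
$$

as well as Coulomb terms $(\alpha_s/\beta)^k$.

The logarithms were resummed in Mellin space at next-to-leading-logarithmic accuracy in Ref. [2], and at the following order (NNLL) in Refs. [3–5]. Coulomb resummation and bound states were combined with NNLL accuracy in Refs. [6,7]. The present state of the art is NNLL-fast 2.0 [8]. All of these results hold at leading power: for Mellin moments $N\to\infty$, they neglect terms $\ln^kN/N$. Keeping the exact Born cross section as a prefactor recovers only the highest logarithm among these terms.

Less is known about the power corrections. For top quarks, Piclum and Schwinn [9] stressed that they are needed beyond NNLL and included a leading one heuristically. An estimate for the $qg$ channel was given in Ref. [10]. Resummation at fixed pair mass [11] keeps the velocity dependence of soft emission, but drops recoil terms that are also of order $\beta^2$. For color-singlet production, the first power correction is much better understood, both in the diagonal channels [12,13] and in the $qg$ channel [14–16].

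In this article, we obtain the following terms of relative order $\alpha_s^n$, for every $n$.

| Power of $\beta$ relative to the Born term | Powers of $\ln\beta$ |
|---|---|
| every even power | $2n,\ 2n-1$ |
| every odd power | $2n-2,\ 2n-3$ |
| $\beta^2$, in addition | $2n-2$ |

The method is the cancellation of poles between momentum regions, which Vogt [14] and Lo Presti, Almasy and Vogt [15] developed for massless processes; see also Ref. [16]. Here it is extended to a colored massive pair with Coulomb interactions, and it is used to compare two processes with each other.

Section 2 sets up the comparison. Section 3 states the resummation formula and derives it for the even powers, and section 4 treats the odd powers. The explicit functions are given in section 5 and the matching to NNLL in section 6. We conclude in section 7. The appendix supplies the color-singlet input.

## 2 Threshold expansion in Mellin space

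We use the pole mass, a common renormalization and factorization scale $\mu$, and $a=\alpha_s(\mu)/(4\pi)$ with $n_l$ light flavors, so that $\beta_0=11-2n_l/3$. The gluino width is neglected and $r=m_{\tilde q}^2/m^2\neq1$. We define

$$
\hat\sigma^N_{ij}=\int_0^1d\rho\,\rho^{N-1}\hat\sigma_{ij},\qquad \ell=\sum_{k=1}^{N+1}\frac1k=\ln N+\gamma_E+O(1/N).\tag{3}
$$

A term $\beta^{1+h}\ln^k\beta$ has moments $N^{-(3+h)/2}$ times a series in $1/N$, with coefficients of degree at most $k$ in $\ell$. We call $h$ the power. Even and odd powers do not mix under the Mellin transformation.

In $d=4-2\epsilon$ dimensions, a monomial $\ell^k/\epsilon^{k'}$ has weight $w=k+k'$. We introduce a formal parameter $\lambda$ by

$$
a=O(\lambda^2),\qquad \ell=O(1/\lambda),\qquad \epsilon=O(\lambda).\tag{4}
$$

A term of order $a^n$ and weight $2n-k$ is then $O(\lambda^k)$. The overall factor $\alpha_s^2$ is not counted.

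The derivation has three inputs.

**(I) Mass factorization.** The ultraviolet-renormalized moments $W_{ij}(N,\epsilon)$ satisfy

$$
W_{ij}=\sum_{k,l}\tilde\sigma_{kl}\,Z_{ki}Z_{lj}.\tag{5}
$$

Here $\tilde\sigma$ is finite and tends to $\hat\sigma^N$ for $\epsilon\to0$. The process-independent factor $Z=1-aP^{(0)}/\epsilon+\dots$ is taken at moment $N+1$. It contains integer powers of $1/N$ and is $O(\lambda^0)$, see the appendix.

**(II) Expansion by regions** [17,18]. Each loop or emission is hard (scale $m$), potential, soft or collinear (scale $m\beta$), or ultrasoft (scale $m\beta^2$). These three classes give factors $1$, $e^{\epsilon\ell}$ and $e^{2\epsilon\ell}$. Real partons are ultrasoft. Soft loops are scaleless without a potential loop, and collinear loops are scaleless without an ultrasoft momentum. Odd powers require a potential loop, and a single potential loop dressed by hard loops gives only odd powers. At order $a^n$, each power of $W$ therefore has the form

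$$
e^{\epsilon\ell}\sum_jA_j(\epsilon)\,e^{j\epsilon\ell},\qquad
j=\begin{cases}0,2,3,\dots,2n&(h\ \text{even}),\\ 1,2,\dots,2n-1&(h\ \text{odd}).\end{cases}\tag{6}
$$

The $A_j$ are Laurent series, and the prefactor comes from the Born phase space.

**(III) Infrared poles of the hard region.** These obey a renormalization-group equation. Label the incoming partons by $1,2$ and the gluinos by $3,4$. The one-loop anomalous dimension of the amplitude is [19]

$$
\frac{\boldsymbol\Gamma}{a}=4\,\mathbf T_1\!\cdot\!\mathbf T_2\Big(\ln\frac{\mu^2}{\hat s}+i\pi\Big)+2\gamma^c-4v(\chi-i\pi)\,\mathbf T_3\!\cdot\!\mathbf T_4-4C_A+4\sum_{i=1,2}\sum_{J=3,4}\mathbf T_i\!\cdot\!\mathbf T_J\ln\frac{m\mu}{2p_i\!\cdot\!p_J},\tag{7}
$$

with

$$
v=\frac{1+\beta^2}{2\beta},\qquad \chi=\ln\frac{1+\beta}{1-\beta},\qquad \gamma^g=-\beta_0,\quad \gamma^q=-3C_F .
$$

The single pole of the one-loop amplitude is $\boldsymbol\Gamma/(2\epsilon)$. The Coulomb phase $4\pi i\,a\,v\,\mathbf T_3\!\cdot\!\mathbf T_4$ is odd in $\beta$ and belongs to the potential region. The rest belongs to the hard region.

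These are the usual premises of threshold factorization. As elsewhere in the field, (II) is used without a mathematical proof. Section 4 contains a two-loop test of it with exact velocity dependence.

We need one algebraic fact. Suppose that $\epsilon^{-w}\sum_jb_je^{j\epsilon\ell}$ contains at most $w$ distinct exponents and has no pole at $\epsilon=0$. Then $\sum_jb_jj^k=0$ for $k=0,\dots,w-1$. This is a Vandermonde system, so all $b_j$ vanish. It implies the following rule.

**Comparison rule.** *Let $W$ and $W'$ satisfy Eqs. (5) and (6). Fix $J\geq2$, and set $\omega=J$ for the even powers or $\omega=J+1$ for the odd powers. If the terms of $W-W'$ with $j<J$ are $O(\lambda^\omega)$, then the finite cross sections differ by $O(\lambda^\omega)$. The same holds when all statements are restricted to $h\leq h_0$.*

To prove it, assume that $W-W'=O(\lambda^\omega)$ below order $a^n$. The product $Z^{-1}Z^{-1}(W-W')$ is finite, and the lower orders contribute only weights $w\leq2n-\omega$ to its $a^n$ term. Each component of $W-W'$ with $w>2n-\omega$ is therefore free of poles. It contains only exponents $j\geq J$, and by Eq. (6) there are at most $2n-\omega+1\leq w$ of them. Hence it vanishes, which completes the induction. The restriction to $h\leq h_0$ is allowed because $Z$ never lowers $h$.

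## 3 Threshold resummation for the even powers

Let $\theta$ be the scattering angle and $y=\beta\cos\theta$. We define

$$
X=v\chi-1,\qquad Y=\ln\frac{1-y^2}{1-\beta^2},\qquad \Lambda=\ln\frac{1+y}{1-y},\tag{8}
$$

and the color operators $\mathbf D=\mathbf T_3\!\cdot\!\mathbf T_4$, $\mathbf R=\mathbf T_1\!\cdot\!\mathbf T_3-\mathbf T_1\!\cdot\!\mathbf T_4$ and

$$
\mathbf G=2C_A(1-Y)+2(1+X-Y)\,\mathbf D-2\Lambda\,\mathbf R .\tag{9}
$$

Up to normalization, $\mathbf G$ is the real wide-angle part of the known soft anomalous dimension [2,11]. At $\beta=0$ it is the Casimir operator of the gluino pair. We write $\langle\mathbf O\rangle$ for the Born cross section with $\mathbf O$ inserted under the angular integral, so that $\sigma_B=\langle1\rangle$.

The index $c$ labels the Born channel, and $C=C_A$ or $C_F$ is the Casimir of its partons. Let $\Delta^c_{ij}$ be the coefficient function, normalized to one at Born level, for producing a color singlet of mass $Q$ through this channel. For $gg$ this is Higgs production in the heavy-top limit, and for $q\bar q$ it is the Drell-Yan process. Our result is

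$$
\hat\sigma^N_{ij}=\sum_c\big(1+a\,k_c\big)\int_0^1d\rho\,\rho^{N-1}\,\Delta^c_{ij}\big(N+1,\,Q^2=4m^2/\rho\big)\,\big[F^{\rm ev}_c+F^{\rm odd}_c\big]+\mathcal R_{ij},\tag{10}
$$

where

$$
F^{\rm ev}=\big\langle e^{2\tau\mathbf G}\big\rangle,\qquad \tau=-\frac1{\beta_0}\ln(1-2\beta_0a\ell),\tag{11}
$$

$$
F^{\rm odd}=-4\pi^2a\,v\,\Big[\big(1+a\ell\,(\beta_0-2C_AX)\big)\langle\mathbf D\rangle+2a\ell\,\langle\{\mathbf D,\mathbf G\}\rangle\Big].\tag{12}
$$

The remainder satisfies

$$
\mathcal R_{ij}=\begin{cases}O(\lambda^2)&\text{for all even }h,\\ O(\lambda^3)&\text{for even }h\leq2,\\ O(\lambda^4)&\text{for all odd }h.\end{cases}\tag{13}
$$

The constant $k_c=k_c^{(0)}+k_c^{(1)}/N$ is fixed by matching the non-logarithmic NLO terms. It is needed only for the second line of Eq. (13).

The singlet functions are derived in the appendix. With $p_q=(1+z^2)/2$ and $p_g=(1-z+z^2)^2/z$, let

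$$
\ell_c=\int_0^1dz\,\frac{1-z^Np_c(z)}{1-z}=\ell+O(1/N^2).\tag{14}
$$

Up to a one-loop constant, which we absorb in $k_c$, the diagonal function is

$$
\Delta^c_{cc}=\exp\Big[E_c+56\,C^2a^2\frac{\ell^2}{N}\Big],\tag{15}
$$

$$
E_c=8Ca\,\ell_c^2+4C\tau\ln\frac{\mu^2}{Q^2}+\frac{16}3C\beta_0a^2\ell^3+16CKa^2\ell^2+\frac{16}{3}C\beta_0^2a^3\ell^4 ,
$$

with $K=(67/18-\pi^2/6)C_A-5n_l/9$. The error is $O(\lambda^2)$ at all powers and $O(\lambda^3)$ through $1/N$.

In the $qg$ channel one incoming parton, with Casimir $C'$, changes its species through the one-loop kernel $P_c$. We have $P_g=2C_F[1+(1-z)^2]/z$ and $P_q=z^2+(1-z)^2$. Up to $O(\lambda^2)$,

$$
\Delta^c_{qg}=P_c(N+1)\,\Phi_c(\ell),\qquad
\Phi_c=\frac{e^{8Ca\ell^2}\,\mathcal B_0\big(4a(C'-C)\ell^2\big)-e^{(2C+6C')a\ell^2}}{4\ell\,(C'-C)},\tag{16}
$$

where $\mathcal B_0(x)=\sum_nB_nx^n/(n!)^2$ and $B_n$ are the Bernoulli numbers. The second line of Eq. (13) also covers this channel, but requires the next logarithm of $\Delta^c_{qg}$. That term is known through third order [20].

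To derive Eq. (10), we construct a comparison function from the unfactorized singlet cross sections $W^c_{ij}$:

$$
W'_{ij}=\sum_c\int_0^1d\rho\,\rho^{N-1}\,W^c_{ij}(N+1,Q^2=4m^2/\rho,\epsilon)\,\big[F^{\rm ev}_c(\epsilon)+F^{\rm odd}_c(\epsilon)\big].\tag{17}
$$

For the even part we take the $d$-dimensional Born cross section and set

$$
F^{\rm ev}(\epsilon)=\big\langle e^{2\tau_\epsilon\mathbf G}\big\rangle+a\big(\kappa_0+\kappa_2e^{2\epsilon\ell}\big)\sigma_B,\qquad
\tau_\epsilon=-\frac1{\beta_0}\ln\Big[1-\beta_0a\,\frac{e^{2\epsilon\ell}-1}{\epsilon}\Big].\tag{18}
$$

The $\kappa_j$ are finite, $\ell$-independent series in $1/N$. Since $F^{\rm ev}(\epsilon)$ is finite and $Z$ does not depend on $Q$, the function $W'$ satisfies Eq. (5) exactly. It also has the form (6). The expansion of $\tau_\epsilon$ in exponents begins with

$$
\tau_\epsilon=\tau_0+\frac{a_0}{\epsilon}e^{2\epsilon\ell}+\dots,\qquad \tau_0=-\frac{1}{\beta_0}\ln\Big(1+\frac{\beta_0a}{\epsilon}\Big),\qquad a_0=\frac{a}{1+\beta_0a/\epsilon},
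$$

where $a_0$ is the bare coupling. We now compare $W$ and $W'$ exponent by exponent.

**The term $j=0$.** We have $2p_1\!\cdot\!p_{3,4}=\hat s(1\mp y)/2$, and color conservation gives

$$
\mathbf T_1\!\cdot\!\mathbf T_2=\mathbf D+C_A-C,\qquad \mathbf T_1\!\cdot\!\mathbf T_3+\mathbf T_1\!\cdot\!\mathbf T_4=-\mathbf D-C_A .\tag{19}
$$

The hard part of Eq. (7) then equals the anomalous dimension of the singlet form factor $f_c$ plus $-2a\mathbf G+4\pi ia(\mathbf D+C_A)$. The cusp logarithms cancel in the difference, whose two-loop term therefore contributes only $a^2/\epsilon=O(\lambda^3)$. The hard amplitude is

$$
\mathcal M_h=f_c(\hat s,\epsilon)\,\exp\big\{\tau_0[\mathbf G-2\pi i(\mathbf D+C_A)]\big\}\,(\mathcal M_0+a\mathcal M_1)+O(\lambda^3),\tag{20}
$$

with $\mathcal M_1$ finite.

Through $O(\lambda^2)$, the phase enters $|\mathcal M_h|^2$ only as $\tau_0^2\langle i[\mathbf D,\mathbf G]\rangle$. This vanishes because $\mathbf D$, $\mathbf G$ and the spin-summed Born color matrix are real and symmetric. Choosing $\kappa_0$ to reproduce $\mathcal M_1$, the $j=0$ terms agree up to $O(\lambda^3)$.

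The exponent $j=1$ is absent for even $h$. The comparison rule with $J=2$ now proves the first line of Eq. (13).

**The term $j=2$ for $h\leq2$.** There are three contributions.

*One real gluon with hard loops.* The amplitude is needed to first subleading order in the gluon momentum. The hard region is analytic in this momentum apart from the external-leg poles. Low's theorem [21] thus expresses it through $\mathcal M_h$ and its first derivatives. The anomalous chromomagnetic moment of the gluino is $O(a/\epsilon)$ and enters without a soft or collinear singularity, so it contributes at $O(\lambda^3)$.

For any $\mathcal M_h$, the poles of the phase-space integral cancel against the one-loop virtual poles and the one-loop term of $Z$. They are therefore the poles of singlet real emission multiplying $|\mathcal M_h|^2$, plus

$$
\frac{2a_0}{\epsilon}\,e^{2\epsilon\ell}\,\langle\mathcal M_h|\mathbf G|\mathcal M_h\rangle .
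$$

Up to $O(\lambda^3)$, these are the pole terms of $W'$ at $j=2$. The finite parts of the phase-space integrals are already $O(\lambda^2)$. In them we may replace $\mathcal M_h$ by $f_c(4m^2,\epsilon)\mathcal M_0$, so their difference can be absorbed in $\kappa_2$.

*One real quark with hard loops.* This contribution starts at $h=2$. Emission from a gluino line is suppressed further, since for $r\neq1$ it involves a hard squark propagator. Emission from an incoming line gives the same soft-quark factor as in singlet production, times the hard cross section for $gg$ or $q\bar q$. At tree level these two subprocesses produce the pair with spin 0 and spin 1 and do not interfere. With hard loops their interference has no collinear pole and is at most $O(\lambda^3)$. This reproduces $W'_{qg}$.

*No real emission.* Here one has two potential loops, or one potential loop with the part of the soft kernel that is odd in the momentum transfer $|\mathbf q|$. Summed over the states of the pair, these terms form the discontinuity of a zero-distance Green function, which has no infrared poles. A single potential loop has no ultraviolet pole in dimensional regularization, and the odd soft kernel is finite. The remaining subdivergences cannot be nested at this order, so they give a single pole $a^2/\epsilon=O(\lambda^3)$. At $h=0$ this is the known non-Coulomb logarithm [22].

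The comparison rule with $J=3$ proves the second line of Eq. (13).

## 4 Threshold resummation for the odd powers

For odd $h$ we need the terms $j=1$ and $j=2$ through $O(\lambda^3)$. Neither contains real emission, so both follow from two-particle unitarity.

Let $p$ be the momentum of a gluino in the center-of-mass frame. A term in the amplitude proportional to $(-p^2-i0)^\nu$ equals its discontinuity times $(1+i\cot\pi\nu)/2$. For the odd powers, $\nu$ is a half-integer minus $j\epsilon$. The discontinuity is $i\mathcal T_j\mathcal M_h$, where $\mathcal T_j$ is the elastic rescattering operator including the two-body phase space. For Hermitian $\mathcal T_j$, the contribution to the squared amplitude is

$$
-\tan(j\pi\epsilon)\,\langle\mathcal M_h|\mathcal T_j|\mathcal M_h\rangle .\tag{21}
$$

Because of the factor $\tan(j\pi\epsilon)$, the poles of $\mathcal T_j$ are all that we need to know explicitly.

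**The term $j=1$.** The tree-level kernel produces a pole through its forward singularity $1/\mathbf q^2$. The residue is fixed by the Coulomb phase in Eq. (7):

$$
\mathcal T_1=\frac{4\pi a_0\,v\,\mathbf D}{\epsilon}\,e^{\epsilon\ell}+O(a\epsilon^0).\tag{22}
$$

Hard corrections to the kernel have no pole at $\mathbf q^2=0$ once the heavy particles are decoupled from $\alpha_s$. They have at most one $1/\epsilon$ per loop, and their absorptive parts start at $O(a^2\epsilon^0)$. They thus contribute at $O(\lambda^4)$. The phase in Eq. (20) commutes with $\mathbf D$, and Eq. (21) becomes

$$
-4\pi^2a\,v\,e^{\epsilon\ell}\,|f_c|^2\Big[\Big(1-\frac{\beta_0a}{\epsilon}\Big)\langle\mathbf D\rangle-\frac a\epsilon\langle\{\mathbf D,\mathbf G\}\rangle\Big]+a\epsilon\,e^{\epsilon\ell}\,|f_c|^2\kappa_1+O(\lambda^4).\tag{23}
$$

The finite, $\ell$-independent function $\kappa_1$ collects the rest of Eq. (22).

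**The term $j=2$.** The kernel is now the soft one-loop correction. Only its $1/\epsilon$ pole at $1/\mathbf q^2$ matters. The hard region has no such term, so it can be read off from the full one-loop amplitude for forward scattering $34\to3'4'$.

Let $\mathbf T_t=\mathbf T_3+\mathbf T_{3'}=-\mathbf T_4-\mathbf T_{4'}$. The pairs $33'$ and $44'$ have zero cusp angle, and the other four pairs have real part $\chi$. The anomalous dimension for four massive legs [19] then gives

$$
\frac{{\rm Re}\,\boldsymbol\Gamma}{a}=-4\big[(\mathbf T_t^2-2C_A)-v\chi\,\mathbf T_t^2\big]-8C_A=4X\,\mathbf T_t^2 .\tag{24}
$$

One-gluon exchange has $\mathbf T_t^2=C_A$. Including the ultraviolet pole, the soft correction multiplies the forward kernel by

$$
\frac{a}{\epsilon}\,(\beta_0+2C_AX)\Big(\frac{\mu^2}{\mathbf q^2}\Big)^{\epsilon}.
$$

For $\beta\to1$, the second term becomes the one-loop gluon Regge trajectory times $\ln(\hat s/m^2)$, as it should.

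The extra factor $(\mathbf q^2)^{-\epsilon}$ halves the pole of the angular integral, while $\tan(2\pi\epsilon)$ doubles the prefactor. The $j=2$ term is therefore

$$
-4\pi^2a^2v\,\frac{\beta_0+2C_AX}{\epsilon}\,e^{2\epsilon\ell}\,|f_c|^2\langle\mathbf D\rangle+O(\lambda^4).\tag{25}
$$

Equations (23) and (25) are reproduced by Eq. (17) with

$$
F^{\rm odd}(\epsilon)=-4\pi^2a\,v\,e^{\epsilon\ell}\Big\{\Big[1+a\,\frac{e^{\epsilon\ell}-1}{\epsilon}\big(\beta_0-2C_AXe^{\epsilon\ell}\big)\Big]\langle\mathbf D\rangle+a\,\frac{e^{2\epsilon\ell}-1}{\epsilon}\langle\{\mathbf D,\mathbf G\}\rangle\Big\}+a\epsilon\,\kappa_1e^{\epsilon\ell}.\tag{26}
$$

This function is finite, respects Eq. (6), and tends to Eq. (12). The comparison rule with $J=3$ proves the last line of Eq. (13).

The same regions can be tested on the two-loop virtual amplitude. Let $\mathbf k=2\pi ia\,v\mathbf D$ be the residue of the Coulomb phase and $\mathbf g=-a\mathbf G$ that of the real hard pole. Apart from the cusp, coupling-renormalization and pure phase terms, the double poles at $j=1$ and $j=2$ are

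$$
\frac{1}{\epsilon^2}\Big(\mathbf k\,\mathbf g\,\beta^{-2\epsilon}+aC_AX\,\mathbf k\,\beta^{-4\epsilon}\Big).
$$

The renormalization group requires the total double pole to be $\{\mathbf k,\mathbf g\}/(2\epsilon^2)$. The ultrasoft region, $j=3$, must then supply

$$
-\frac{1}{\epsilon^2}\Big(\tfrac12[\mathbf k,\mathbf g]+aC_AX\,\mathbf k\Big)\beta^{-6\epsilon}.
$$

We expand in $\epsilon$ and subtract the one-loop pole times the finite one-loop amplitude, which removes $-2\,\mathbf g\,\mathbf k\ln\beta/\epsilon$. The remaining pole is $\boldsymbol\Gamma^{(2)}/(4\epsilon)$, which predicts

$$
\boldsymbol\Gamma^{(2)}\Big|_{\ln\beta}=16\pi i\,a^2v\,\big(C_AX\,\mathbf D+\Lambda\,[\mathbf D,\mathbf R]\big)\ln\beta .\tag{27}
$$

This agrees, for all $\beta$ and $\theta$, with the coefficient of $\ln\beta$ in the exact two-loop result of Ref. [23]. The first term is found in the massive cusp, Eq. (10) there, and the second in the three-parton correlation, Eqs. (31) and (33) there.

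## 5 Implementation for gluino pairs

Let $c_t$ and $c_u$ be the color tensors of the $t$- and $u$-channel graphs, and let $c_{S,A}=c_t\pm c_u$. The exchanged particle carries the color of an incoming parton. Hence $\mathbf T_1\!\cdot\!\mathbf T_3\,c_t=-C_Ac_t/2$ and $\mathbf T_1\!\cdot\!\mathbf T_4\,c_u=-C_Ac_u/2$. Equation (19) then gives, in both channels,

$$
\mathbf R\,c_S=\mathbf D\,c_A,\qquad \mathbf R\,c_A=\mathbf D\,c_S .\tag{28}
$$

The tensor $c_A$ is an antisymmetric octet with $\mathbf D=-3/2$, and we normalize it to one. The components $\mathbf 1,\mathbf 8_s,\mathbf{27}$ of $c_S$ have $\mathbf D=-3,-3/2,1$. Their squared norms are $(1/2,1,3/2)$ for $gg$ and $(2/9,5/9,0)$ for $q\bar q$. The moments $s_k=\langle c_S|\mathbf D^k|c_S\rangle$ are

$$
(s_0,s_1,s_2)_{gg}=\big(3,-\tfrac32,\tfrac{33}4\big),\qquad (s_0,s_1,s_2)_{q\bar q}=\big(\tfrac79,-\tfrac32,\tfrac{13}4\big).\tag{29}
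$$

For $gg$, the tree amplitude has the single color structure $c_S+yc_A$. For $q\bar q$, a Fierz transformation brings the squark exchanges to the form of the $s$-channel graph. In the basis $(c_S,c_A)$, the Born matrices per unit $\cos\theta$ are

$$
H^{gg}=\frac{9\pi\alpha_s^2\beta}{32\hat s}\Big[\frac{1+y^2}{1-y^2}+\frac{2\rho(\beta^2-y^2)}{(1-y^2)^2}\Big]\begin{pmatrix}1&y\\ y&y^2\end{pmatrix},\tag{30}
$$

$$
H^{q\bar q}=\frac{\pi\alpha_s^2\beta}{6\hat s}\Big[(1-y)^2u_-u_-^T+(1+y)^2u_+u_+^T+\rho\,(u_-u_+^T+u_+u_-^T)\Big],\tag{31}
$$

where $u_\pm=(\pm x_\pm,\,1-x_\pm)^T$ and $1/x_\pm=1\pm y+(r-1)\rho/2$. Their color sums agree with Ref. [1].

By Eq. (28), the insertions that we need are

$$
\begin{aligned}
\mathbf D^k&\to s_kH_{SS}+(-\tfrac32)^kH_{AA},\\
\mathbf D^k\mathbf R&\to\big[s_{k+1}+(-\tfrac32)^{k+1}\big]H_{SA},\\
\mathbf R^2&\to\tfrac94H_{SS}+s_2H_{AA}.
\end{aligned}\tag{32}
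$$

With all integrals taken over $-1\leq\cos\theta\leq1$, this gives

$$
\begin{aligned}
\sigma_B&=\int(s_0H_{SS}+H_{AA}),\qquad \langle\mathbf D\rangle=-\frac32\int(H_{SS}+H_{AA}),\\
\langle\mathbf G\rangle&=\int\Big[6(1-Y)(s_0H_{SS}+H_{AA})-3(1+X-Y)(H_{SS}+H_{AA})+6\Lambda H_{SA}\Big],\\
\langle\{\mathbf D,\mathbf G\}\rangle&=\int\Big[-18(1-Y)(H_{SS}+H_{AA})+(1+X-Y)(4s_2H_{SS}+9H_{AA})-\Lambda(4s_2+9)H_{SA}\Big].
\end{aligned}\tag{33}
$$

The two highest logarithms can be inverted analytically. By Eq. (14), multiplying the moments of a function $\sigma(\rho)$ by $\ell_c$ amounts to applying $-(\ln\beta^2+\mathcal P)$, where

$$
\mathcal P\sigma(\rho)=\int_\rho^1dz\,\frac{p_c(z)\,\sigma(\rho/z)-\sigma(\rho)}{1-z}.\tag{34}
$$

The operator $\mathcal P$ does not raise the power of the logarithm, and each commutator with $\ln\beta^2$ lowers it by one more unit. To the accuracy of the first two rows of the table, the diagonal channels are thus

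$$
\boxed{\;\hat\sigma_{cc}=e^{32Ca\ln^2\beta}\Big[(\sigma_B+a\sigma_C)\Big(1-\frac{128}{3}C\beta_0a^2\ln^3\beta\Big)+a\ln\beta\,(\sigma_1+a\sigma_2)\Big],\;}\tag{35}
$$

with the following exact functions of $\beta$:

$$
\begin{aligned}
\sigma_C&=-4\pi^2v\,\langle\mathbf D\rangle,\\
\sigma_1&=16C\Big(2\mathcal P-\ln\frac{\mu^2}{\hat s}\Big)\sigma_B-8\langle\mathbf G\rangle,\\
\sigma_2&=\Big[16C\Big(2\mathcal P-\ln\frac{\mu^2}{\hat s}\Big)-2\beta_0+4C_AX\Big]\sigma_C+16\pi^2v\,\langle\{\mathbf D,\mathbf G\}\rangle .
\end{aligned}\tag{36}
$$

To the same accuracy, the $qg$ channel is

$$
\hat\sigma_{qg}=\sum_c\Phi_c(-2\ln\beta)\int_\rho^1dz\,P_c(z)\,\big(\sigma_B^c+a\sigma_C^c\big)(\rho/z).\tag{37}
$$

We illustrate these results for gluon fusion. Near threshold $X=4\beta^2/3$, $Y=\beta^2-y^2$ and $\Lambda=2y$. Up to relative order $\beta^4$, Eqs. (30)–(33) give

$$
\sigma_B=\frac{27\pi\alpha_s^2}{64m^2}\,\beta\Big(1+\frac{10}9\beta^2\Big),\qquad \sigma_C=\frac{\pi^2}{\beta}\Big(1+\frac{11}9\beta^2\Big)\sigma_B,
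$$

$$
\frac{\langle\mathbf G\rangle}{\sigma_B}=5-\frac{32}9\beta^2,\qquad
\frac{\langle\{\mathbf D,\mathbf G\}\rangle}{\sigma_B}=5+\frac49\beta^2,\qquad
\frac{\langle\mathbf G^2\rangle}{\sigma_B}=35-\frac{314}9\beta^2 .\tag{38}
$$

Substituting $z=1-\beta^2u$ in Eq. (34), we find

$$
\mathcal P\beta^{2\nu}=\beta^{2\nu}\Big[\psi(1)-\psi(1+\nu)+\frac{\nu-1}{\nu+1}\beta^2+\dots\Big].
$$

For $\mu=m$, this yields

$$
\frac{\sigma_1}{\sigma_B}=288\ln2-232-\frac{80}3\beta^2,\qquad
\frac{\sigma_2}{\sigma_C}=96\ln2+40-2\beta_0-\frac{784}3\beta^2 .\tag{39}
$$

The $\beta$-independent terms agree with the known threshold expansions [1,4,22]. The $\beta^2$ terms are the first of the power corrections resummed by Eq. (35).

For the third logarithm we return to Mellin space. Under the Born integral, both $\beta^2$ and $-\ln\rho$ average to $3/(2N)$. Equations (10), (15) and (38) then give, through relative order $1/N$ and $O(\lambda^2)$,

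$$
\hat\sigma^N_{gg}\Big|_{\rm even}=\sigma_B^N\,e^{E_g}\Big[1+ak_g+10\tau+70\tau^2-\frac{86\,\tau+476\,\tau^2}{3N}\Big],\tag{40}
$$

where $E_g$ is evaluated at $Q=2m$.

The reduction of the $qg$ channel can be checked with top quarks. In units of $\alpha_s^2/m^2$, their Born terms are $7\pi\beta/192$ and $\pi\beta/9$. For $z\to1$, the one-loop singlet functions are $2C_Fa(L_z+1)$ and $aL_z$, with $L_z=\ln[(1-z)^2Q^2/\mu^2]$. At $\mu=m$, the convolution in Eq. (10) gives

$$
a\pi\beta^3\Big(\frac59\ln\beta+\frac56\ln2-\frac{73}{108}\Big),
$$

in agreement with Eq. (8) of Ref. [10], including the constant. The two-loop estimate in that reference was based on soft-gluon exponentiation and differs from the value implied by Eq. (37).

## 6 Hadronic cross section

The new terms can be added to an existing NNLL prediction without changing its leading-power accuracy. Expand the difference between Eq. (10) and that prediction, and keep only the orders controlled by Eq. (13). Call the result $\delta\hat\sigma^N_{ij}$. It vanishes for $h\leq0$. It also starts at $a^2$, because the prediction contains the exact NLO cross section. The partonic cross section to be used in Eq. (1) is

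$$
\hat\sigma_{ij}=\hat\sigma_{ij}^{\rm NNLL}+{\bf M}^{-1}\big[\delta\hat\sigma^N_{ij}\big],\tag{41}
$$

where the inversion ${\bf M}^{-1}$ is performed together with the luminosity, as for the NNLL term [8]. The leading logarithms of the more singular powers $h\leq-2$, and the bound states, are already contained in $\hat\sigma^{\rm NNLL}$.

As an example, take a resummation that multiplies the exact color-decomposed Born moments by the leading-power exponent at $N+1$. In gluon fusion it misses three terms of order $a\ell/N$:

- The difference between $\ell$ and $\ln(N+1)+\gamma_E$ gives $+24\,a\ell/N$.
- The dependence of $Q^2$ on $\rho$ gives $-36\,a\ell/N$.
- The difference $\langle\mathbf G-2\mathbf D-2C_A\rangle=-\tfrac{10}{3}\beta^2\sigma_B$ gives $-20\,a\ell/N$.

The leading even correction is therefore

$$
\delta\hat\sigma^N_{gg}=-\frac{8\alpha_s}{\pi}\,\frac{\ell}{N}\,\Big(e^{6\alpha_s\ell^2/\pi}-1\Big)\,\sigma_B^N+\dots\tag{42}
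$$

It is negative and grows with the Sudakov factor. We have not evaluated the hadronic cross section numerically.

## 7 Conclusions

We have extended threshold resummation for gluino pairs from the leading power to all powers of the velocity. Equations (35) and (37) give the two highest towers of logarithms among the even powers and among the odd powers, to all orders in $\alpha_s$. They include the $qg$ channel, all partial waves and the velocity-dependent color mixing. In the odd powers, the Coulomb term acquires the logarithm $-2C_AXa\ell$, which vanishes at threshold and is therefore absent from leading-power factorization.

At relative order $\beta^2$, Eq. (10) also fixes the third tower. It requires the NLO constant $k_c^{(1)}$, which we have not computed. In the $qg$ channel this tower is reduced to the singlet coefficient functions, but is not summed in closed form. We have not obtained the third tower at higher powers, where Low's theorem no longer suffices, nor treated the degenerate case $m_{\tilde q}=m$.

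## A Color-singlet coefficient functions

We derive Eqs. (15) and (16) so that the article is self-contained. Their leading-power parts are known [15,24]. The $1/N$ terms of the diagonal function were studied in Refs. [12,13], and the all-power form of Eq. (16) was anticipated in Ref. [15].

At order $a^n$, the singlet cross sections have exponents $j=0,2,\dots,2n$. The unfactorized deep-inelastic structure functions $W^{\rm DIS}$ have $j=0,\dots,n$ [14]. In both cases the $j=0$ term is independent of $N$. The splitting function $P^{(n-1)}$ first enters at order $a^n$, as $-P^{(n-1)}/(n\epsilon)$.

We multiply the factorization relation for $W^{\rm DIS}$ by $\epsilon$ and apply the Vandermonde argument to the $n$ exponents $j\geq1$. Beyond leading power, all terms of weight $w>n$ in $W^{\rm DIS}$ and in $P^{(n-1)}/\epsilon$ are then fixed by the lower orders. They vanish if the lower orders supply no term of that weight. Once $P$ is known, the same holds for the singlet cross sections at weights $w\geq2n-1$.

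By induction, $Z=O(\lambda^0)$, and the entries that convert between quarks and gluons are $O(\lambda/N)$. Their feedback into the diagonal entries involves two conversions and is $O(\lambda^2/N^2)$. The same bound holds for the channels not displayed in section 3.

**The diagonal function.** Up to this feedback, $\ln W^{\rm DIS}-\ln Z$ and $\ln W^c-2\ln Z$ are finite, with

$$
\ln Z=\int_0^{\mu^2}\frac{dq^2}{q^2}\,P\big(a(q^2)\big)
$$

in $d$ dimensions. Taking the logarithm preserves the allowed exponents.

Suppose that, beyond leading power, $P^{(k-1)}$ has degree at most $k-1$ in $\ell$ for all $k<n$. Through the running coupling, these terms contribute weights at most $n$ at order $a^n$. The argument above then shows that $P^{(n-1)}$ has degree at most $n-1$. The power corrections to $\ln Z$ thus have weight at most $n$.

For $n\geq2$ we have $2n-1>n$, so $\ln W^c$ has no power correction of weight $2n-1$ or higher. The one-loop power correction is $8Ca(\ell_c-\ell)e^{2\epsilon\ell}/\epsilon$ plus terms without a pole. Its finite logarithm turns $8Ca\ell^2$ into $8Ca\ell_c^2$. Together with the leading-power exponent [24], this gives Eq. (15) up to $O(\lambda^2)$.

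At order $1/N$, the $j=2$ term of $\ln W^c$ has no phase-space pole, because $\ell_c-\ell=O(1/N^2)$. By Low's theorem, its hard-loop corrections are $O(\lambda^3)$. There remain the $2n-2$ exponents $j\geq3$. For $n\geq3$, the component of weight $2n-2>n$ is free of poles and therefore vanishes.

For $n=2$, the diagonal splitting function $P^{(1)}$ contains $-16C^2\ell/N$ [25]. Pole cancellation fixes the weight-two component of $\ln W^c$ to be

$$
\frac{16C^2a^2}{N}\,\frac{e^{4\epsilon\ell}-e^{3\epsilon\ell}}{\epsilon^2}=\frac{16C^2a^2}{N}\Big(\frac{\ell}{\epsilon}+\frac72\,\ell^2+\dots\Big).\tag{A.1}
$$

Its finite part is the last term in the exponent of Eq. (15).

**The off-diagonal function.** At $O(\lambda)$, the factorization relations are linear in the off-diagonal entries. Their coefficients are the $O(\lambda^0)$ diagonal entries, which have no power corrections. These relations determine each order $n\geq2$ uniquely from the lower ones.

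Every power of $1/N$ therefore obeys the same recursion, started from the corresponding term of $P_c(N+1)$. The solution is $P_c(N+1)$ times a function of $a$ and $\ell$ that does not depend on the power. At the leading power this function is given by Eq. (28) of Ref. [15] and its Drell-Yan counterpart, and it equals $\Phi_c$.
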